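# A direct proof of well-posedness for the nonlocal Cahn–Hilliard equation with obstacle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burkovska and Gunzburger proved existence, regularity, uniqueness and a sharp-interface property for a nonlocal Cahn–Hilliard equation with obstacle potential. We give a short, self-contained proof of their theorem that constructs no approximate solutions. Brouwer's theorem solves one variational inequality on a set of paths whose velocity lies in a ball. Testing this inequality with a delayed copy of the solution shows that the velocity constraint is inactive. An explicit formula then gives the chemical potential.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^n$ be a bounded domain on which the Poincaré inequality holds for mean-zero functions, for example a Lipschitz domain. Put $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V=H^1(\Omega)$, so that $V\subset H\subset V'$. The hypotheses on the kernel are those of [BG]:

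- **(H1)** $\gamma\in L^1(\mathbb R^n)$ is nonnegative and radial. Its essential support is compact and contains a neighbourhood of $0$.
- **(H2)** $\gamma\in W^{1,1}(\mathbb R^n)$.

Interactions take place in a set $D$, for which there are two choices:
$$D=\Omega\quad\text{(regional case)},\qquad D=\{\gamma*1_\Omega>0\}\quad\text{(Neumann case)}.$$
The second set is $\Omega$ together with the interaction domain of [BG], written so that it does not depend on the representative of $\gamma$. Functions are extended by zero in convolutions.

Fix $T>0$, $c_F>0$ and a mass $m$ with $|m|<|\Omega|$. Define
$$c=\gamma*1_D,\qquad \xi=c-c_F,\qquad Nv=cv-\gamma*v,$$
$$b(v,\psi)=\frac12\int_D\!\int_D\gamma(x-y)\,(v(x)-v(y))(\psi(x)-\psi(y))\,dx\,dy=\int_D(Nv)\,\psi,$$
$$V_B=\{v\in L^2(D): Nv=0\text{ on }D\setminus\Omega\},\qquad \mathcal K=\{v\in V_B:|v|\le1\text{ on }\Omega\}.$$
Initial data lie in $\mathcal K_m=\{v\in\mathcal K:\int_\Omega v=m\}$.

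A *solution* with initial value $u_0$ is a pair $(u,w)$ with $u|_\Omega\in H^1(0,T;V')$ and $u(0)=u_0$ such that, for a.e. $t$, we have $u(t)\in\mathcal K$, $w(t)\in V$ and
$$\langle u',\phi\rangle+(\nabla w,\nabla\phi)=0\qquad\text{for all }\phi\in V,\tag{1}$$
$$b(u,\psi-u)-(c_Fu+w,\psi-u)\ge0\qquad\text{for all }\psi\in\mathcal K.\tag{2}$$
This is problem $(\mathcal P)$ of [BG].

Let $W=\{f\in V':\langle f,1\rangle=0\}$. For $f\in W$, the Poincaré inequality and the Riesz theorem give a unique mean-zero $Gf\in V$ with $(\nabla Gf,\nabla\phi)=\langle f,\phi\rangle$ for all $\phi\in V$. The inner product $(f_1,f_2)_*=(\nabla Gf_1,\nabla Gf_2)$ makes $W$ a separable Hilbert space. Its norm is the one used in the estimates of [BG], and it is equivalent to the norm of $V'$. For mean-zero $v\in H$, the definitions give
$$(Gf,v)=(f,v)_*,\qquad |(\phi,v)|\le\|\nabla\phi\|\,\|v\|_*\qquad(f\in W,\ \phi\in V).\tag{3}$$

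**Theorem** ([BG, Theorems 4.1–4.3]). *Assume (H1) and $\xi\ge0$ in $\Omega$. The following hold for both choices of $D$.*

**(a) Existence.** *Under (H2), for every $u_0\in\mathcal K_m$ there is a solution with $|u|\le1$ a.e. on $(0,T)\times D$, $u'\in L^2(0,T;V')$ and $w\in L^2(0,T;V)$.*

**(b) Projection formula and sharp interfaces.** *Let $(u,w)$ be any solution, let $g=w+\gamma*u$, and let $P$ be the projection of $\mathbb R$ onto $[-1,1]$. Then, a.e. in $(0,T)\times\Omega$,*
$$u=P(g/\xi)\ \text{ where }\xi>0,\qquad u=\operatorname{sign}g\ \text{ where }\xi=0\text{ and }g\ne0.$$
*In particular, if $\xi\equiv0$ and $\{g=0\}$ is a null set, then $u=\pm1$ almost everywhere.*

**(c) Regularity and uniqueness.** *Assume (H2) and $\xi_0:=\min_{\overline\Omega}\xi>0$. Then the solution in (a) has $u\in L^2(0,T;V)$. There is a constant $\kappa$, independent of the initial data, such that any two solutions with initial values in $\mathcal K_m$ satisfy*
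$$\|u_1(t)-u_2(t)\|_*^2\le e^{\kappa t}\,\|u_1(0)-u_2(0)\|_*^2\qquad(0\le t\le T).$$
*In particular, $u$ is unique.*

### Previous proofs

The substantial part is (a). It includes the degenerate case $\xi\equiv0$, where solutions may jump.

Burkovska and Gunzburger [BG] use the implicit Euler scheme. They solve each step by minimization and obtain a Lagrange multiplier from a constraint qualification. They then derive uniform estimates for the interpolants and multipliers, and pass to the limit in the complementarity conditions with the Aubin–Lions lemma. The later paper [Bu] treats a non-isothermal variant by time discretization as well.

Earlier, Colli, Krejčí, Rocca and Sprekels [CKRS] solved a related abstract inclusion, which allows the degenerate case, as a limit of regularized problems. Davoli, Scarpa and Trussardi [DST] treat the regional operator with general singular potentials under a strict monotonicity condition. They apply Yosida regularization on top of an existence theorem for regular potentials.

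The shortest route by citation that I know has three parts:

1. Quote Brezis's existence and regularity theorem for convex gradient flows with forcing [Br].
2. Add the nonlocal term by a compactness and fixed-point argument, as in [AD, Ô].
3. Identify the subdifferential to recover $w$.

The first part is itself an existence theorem for an evolution problem, proved by approximation.

### What is new

The new contribution is the proof of (a) in Section 3. Its key observation is that **delaying a path preserves the obstacle, the mass, the initial value and any $L^2$ bound on the velocity**. We can therefore impose such a bound to gain compactness, and then remove it with one test path.

Compared with the three-part route, the proof keeps one fixed-point argument and the recovery of $w$. It replaces the theory of convex gradient flows by the few lines of Step 2. It uses no time discretization, Galerkin scheme, regularization, maximal monotone operators, multiplier theorem or Aubin–Lions lemma, and it treats all $\xi\ge0$ at once.

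Beyond basic facts on Hilbert and Sobolev spaces, we quote two results:

- *Brouwer's theorem:* a continuous self-map of a nonempty compact convex set in a finite-dimensional space has a fixed point.
- *The Fredholm alternative:* an injective compact perturbation of an invertible operator is invertible. This is used only to eliminate the exterior values in the Neumann case.

I have not found this argument in the literature, but its ingredients are classical. Step 1 contains the partition-of-unity proof of Ky Fan's inequality [F, Bw]. Solving a variational inequality on a ball and showing that the solution is interior is a standard device [KS]. Time translations are standard for parabolic inequalities [Li], and minimax arguments on path spaces appear in [Gh]. Step 3 combines the bathtub principle [LL] with the usual use of $|m|<|\Omega|$, as in [BE]. The short arguments for (b) and (c) are essentially those of [BG].

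## 2. Reduction to $\Omega$

**Lemma.** *Assume (H1). The restriction map $V_B\to H$ has a bounded inverse $E:H\to L^2(D)$, and $|v|\le1$ implies $|Ev|\le1$. The operator $Jv=(\gamma*Ev)|_\Omega$ is compact and symmetric on $H$, and*
$$b(Ev,E\psi)-c_F(v,\psi)=(\xi v-Jv,\psi).\tag{4}$$
*Under (H2), $\xi$ is Lipschitz, $J$ maps $H$ into $V$, and*
$$\|\nabla Jv\|\le L\|v\|,\qquad L=\|\nabla\gamma\|_{L^1}\|E\|.\tag{5}$$

*Proof.* Convolution with $\gamma$ is compact on $L^2$ of any bounded set. Indeed, by Young's inequality it is the norm limit of the Hilbert–Schmidt operators of convolution with $\min(\gamma,j)$.

In the regional case $E$ is the identity. Consider the Neumann case. For any bounded open $U$, the function $\gamma*1_U$ is continuous, and by (H1) it is positive on $\overline U$. Hence $D$ is a bounded open set containing $\Omega$, and $\inf_D c>0$. Put $I=D\setminus\Omega$. If $z\in L^2(D)$ is nonzero and vanishes on $\Omega$, then
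$$\int_I(Nz)\,z=b(z,z)\ge\int_I z^2\,(\gamma*1_\Omega)>0.\tag{6}$$
So $z\mapsto(Nz)|_I$ is injective on $L^2(I)$. It is a compact perturbation of multiplication by $c$, hence invertible. Define $Ev=v+z$, where $z\in L^2(I)$ is the unique solution of $Nz=\gamma*v$ on $I$.

If $v\le1$, the function $\zeta=(Ev-1)^+$ vanishes on $\Omega$. Thus $0=b(Ev,\zeta)\ge b(\zeta,\zeta)$, and (6) gives $\zeta=0$. Applying this to $\pm v$ proves the bound on $Ev$.

In both cases, (4) holds because $NEv$ vanishes on $D\setminus\Omega$. It shows that $J$ is symmetric. The assertions under (H2) follow from Young's inequality for convolution with $\nabla\gamma$. ∎

From now on we identify $v\in H$ with $Ev$. Put
$$\lambda=w-\xi u+Ju.$$
By (4), inequality (2) says that $(\lambda,\psi)\le(\lambda,u)$ for all $\psi\in H$ with $|\psi|\le1$. The maximum of the left side is $\int_\Omega|\lambda|$. So, for $|u|\le1$, inequality (2) is equivalent to
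$$\lambda u=|\lambda|\quad\text{a.e. in }\Omega.\tag{7}$$

## 3. Existence

Write
$$C=\Big\{v\in H:|v|\le1,\ \int_\Omega v=m\Big\},\qquad Y=L^2(0,T;W),\qquad q(v)=\tfrac12(\xi v,v).$$
The set $C$ is convex and weakly compact in $H$. Put $M=L\sqrt{T|\Omega|}$ and fix $R>0$ with
$$R^2>M^2+2q(u_0).$$

Let $X$ be the set of paths $u:[0,T]\to C$ of the form
$$u(t)=u_0+\int_0^tu'(s)\,ds\quad\text{in }V',\qquad \|u'\|_Y\le R.$$
This set is convex and contains the constant path. Its elements are weakly continuous in $H$, hence measurable. For $u,v\in X$ define
$$F(u,v)=\int_0^T(Gu'+\xi u-Ju,\;u-v)\,dt.$$

### Step 1. There is $u\in X$ with $F(u,v)\le0$ for all $v\in X$.

Identify each path with its derivative, and give $X$ the weak topology of $Y$. The closed ball of radius $R$ in $Y$ is compact and metrizable in this topology.

Suppose $u_k\in X$ and $u_k'\rightharpoonup p$. Then $u_k(t)\rightharpoonup u(t):=u_0+\int_0^tp$ in $V'$ for every $t$. Since $C$ is weakly compact in $H$, it follows that
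$$u(t)\in C\quad\text{and}\quad u_k(t)\rightharpoonup u(t)\text{ in }H\qquad\text{for every }t.\tag{8}$$
Thus $X$ is closed in the ball, and so it is compact.

By (3) and $u(0)=v(0)$,
$$F(u,v)=\tfrac12\|u(T)-v(T)\|_*^2+\int_0^T(\xi u,u)\,dt+\int_0^T\big[(Gv'-Ju,\,u-v)-(\xi u,v)\big]dt.$$
Fix $v$. The first two terms are lower semicontinuous in $u$, by (8), $\xi\ge0$ and Fatou's lemma. The last term is continuous in $u$, by (8), compactness of $J$ and dominated convergence. Hence $U_v=\{u\in X:F(u,v)>0\}$ is open.

If the claim fails, the sets $U_v$ cover $X$. Choose a finite subcover $U_{v_1},\dots,U_{v_r}$ and a continuous partition of unity $\beta_1,\dots,\beta_r$ subordinate to it. By Brouwer's theorem, the map $u\mapsto\sum_i\beta_i(u)v_i$ has a fixed point $u$ in the convex hull of the $v_i$. Since $F$ is affine in its second argument,
$$0=F(u,u)=\sum_i\beta_i(u)F(u,v_i)>0,$$
a contradiction.

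### Step 2. This path satisfies $\|u'\|_Y<R$.

Set $u(t)=u_0$ for $t<0$. For $0<h<T$, the delayed path $v(t)=u(t-h)$ belongs to $X$. The difference quotient
$$d_h(t)=\frac{u(t)-v(t)}h=\frac1h\int_{t-h}^tu'(s)\,ds$$
tends to $u'$ in $Y$ as $h\to0$.

Since $\xi\ge0$, we have $(\xi u,u-v)\ge q(u)-q(v)$, and therefore
$$\int_0^T(\xi u,d_h)\,dt\ge\frac1h\int_{T-h}^Tq(u)\,dt-q(u_0)\ge-q(u_0).$$
By (3), (5) and $|u|\le1$, we also have $\int_0^T(Ju,d_h)\,dt\le M\|d_h\|_Y$. So $F(u,v)\le0$ gives
$$(u',d_h)_Y\le q(u_0)+M\|d_h\|_Y.$$
Letting $h\to0$ yields $\|u'\|_Y^2\le q(u_0)+M\|u'\|_Y$. Hence $\|u'\|_Y^2\le2q(u_0)+M^2<R^2$.

### Step 3. The chemical potential.

Put $f=Gu'+\xi u-Ju\in L^2((0,T)\times\Omega)$. Let $\psi\in C$ and $0\le\theta\in C_c^\infty(0,T)$. By Step 2, the path $u+\varepsilon\theta(\psi-u)$ lies in $X$ for small $\varepsilon>0$. Step 1 then gives $\int_0^T\theta\,(f,u-\psi)\,dt\le0$. Letting $\psi$ run through a countable dense subset of $C$, we find that for a.e. $t$,
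$$u(t)\text{ minimizes }\psi\mapsto(f(t),\psi)\text{ on }C.\tag{9}$$

Fix such a $t$. The sets $\{u(t)>-1\}$ and $\{u(t)<1\}$ have positive measure, because $|m|<|\Omega|$. We claim that
$$\mu(t):=\operatorname*{ess\,sup}_{\{u(t)>-1\}}f(t)\ \le\ \operatorname*{ess\,inf}_{\{u(t)<1\}}f(t).\tag{10}$$
Otherwise there are $s\in\mathbb R$ and $\eta>0$ such that
$$A=\{f(t)>s,\ u(t)>-1+\eta\},\qquad B=\{f(t)<s,\ u(t)<1-\eta\}$$
both have positive measure. For small $\varepsilon>0$, the function $u(t)-\varepsilon1_A/|A|+\varepsilon1_B/|B|$ then lies in $C$ and contradicts (9).

By (10), $\mu(t)$ is finite. It is measurable in $t$ by Fubini's theorem, since $\mu(t)>s$ exactly when $\{u(t)>-1,\ f(t)>s\}$ has positive measure. Define
$$w=\mu-Gu'.$$
Equation (1) holds by the definition of $G$. Moreover $\lambda=w-\xi u+Ju=\mu-f$. By (10), $\lambda\ge0$ where $u>-1$, and $\lambda\le0$ where $u<1$. This is (7), so $(u,w)$ is a solution.

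Finally, integrating (7) over $\Omega$ gives
$$|\Omega|\,|\mu|-\|f\|_{L^1(\Omega)}\le\int_\Omega|\mu-f|=\int_\Omega(\mu-f)u\le|m|\,|\mu|+\|f\|_{L^1(\Omega)}.$$
Thus $|\mu(t)|\le2\|f(t)\|_{L^1(\Omega)}/(|\Omega|-|m|)$. It follows that $\mu\in L^2(0,T)$ and $w\in L^2(0,T;V)$. The Lemma gives $|u|\le1$ on all of $D$. This proves (a). ∎

## 4. Sharp interfaces, regularity and uniqueness

*Proof of (b).* We have $g=\xi u+\lambda$. By (7), $u=1$ where $\lambda>0$, and $u=-1$ where $\lambda<0$. Where $\xi=0$ we have $g=\lambda$, so this is the assertion. Where $\xi>0$, it gives $P(g/\xi)=P(u+\lambda/\xi)=u$. ∎

*Proof of (c).* By (a) and (5), $g=w+Ju\in L^2(0,T;V)$. The function $1/\xi$ is Lipschitz on $\overline\Omega$, and composition with $P$ does not increase the $H^1$ norm. Hence $u=P(g/\xi)\in L^2(0,T;V)$.

Now let $u,w,\lambda$ denote the differences of the corresponding quantities for two solutions. Taking $\phi=1$ in (1) shows that $u\in H^1(0,T;W)$. By (7),
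$$\lambda u=|\lambda_1|+|\lambda_2|-\lambda_1u_2-\lambda_2u_1\ge0.$$
Take $\phi=Gu$ in the difference of the equations (1), and use (3) and (5):
$$\frac12\frac d{dt}\|u\|_*^2=-(w,u)=-(\xi u-Ju+\lambda,u)\le-\xi_0\|u\|^2+L\|u\|\,\|u\|_*\le\frac{L^2}{4\xi_0}\|u\|_*^2.$$
Gronwall's lemma gives the estimate with $\kappa=L^2/(2\xi_0)$. ∎

The proof of the Theorem is complete.

## 5. Supplement: kernels that are only integrable

This section is not needed for the Theorem. It shows that one further limit removes a hypothesis from the existence result of [BG].

**Proposition.** *Part (a) holds without (H2).*

*Proof.* Steps 1 and 3 do not use (H2), and Step 1 works for every $R>0$. Choose $R>R_0$, where $R_0^2=(\|\xi\|_{L^\infty(\Omega)}+\|J\|)\,|\Omega|$.

Let $\Pi_j$ be the orthogonal projections of $H$ onto increasing finite-dimensional subspaces of $V$ whose union is dense in $H$. The operators $J_j=\Pi_jJ\Pi_j$ are symmetric, have norm at most $\|J\|$, and satisfy (5) with some constants $L_j$. They converge to $J$ in norm because $J$ is compact. Let $F_j$ be $F$ with $J$ replaced by $J_j$, and let $u_j\in X$ be given by Step 1 for $F_j$.

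Repeat Step 2 for $u=u_j$, using $e(\psi)=\frac12(\xi\psi-J_j\psi,\psi)$ in place of $q$. By symmetry,
$$(\xi u-J_ju,u-v)=e(u)-e(v)+e(u-v).$$
We have $|e|\le R_0^2/2$ on $C$, and $e(u-v)\ge-\frac12L_j\|u-v\|\,\|u-v\|_*$. Therefore
$$(u',d_h)_Y\le R_0^2+\tfrac12L_j\,\|u-v\|_{L^2(0,T;H)}\,\|d_h\|_Y.$$
The last term tends to $0$ with $h$, by continuity of translations in $L^2$. Hence $\|u_j'\|_Y\le R_0$ for every $j$.

A subsequence of $(u_j)$ converges in $X$ to a path $u$ with $\|u'\|_Y\le R_0<R$. Since $|F_j-F|\le2T|\Omega|\,\|J_j-J\|$ on $X\times X$, lower semicontinuity gives $F(u,v)\le0$ for all $v\in X$. Step 3 now applies to $u$. ∎
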